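\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\at}{\mathtt{a}}
\newcommand{\inv}{^{-1}}
\newcommand{\ma}{\overline}
\newcommand{\expr}{\leftrightharpoons}
\newcommand{\Dem}{\mathcal{SD}}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\core}{core}

\title{The atomic Matsumoto theorem via maximal prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ko's atomic Matsumoto theorem for parabolic double
cosets in an arbitrary Coxeter system, using only textbook properties of
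descent sets and longest elements. We prove a more general statement, on the
maximal atomic prefixes of any group element, for which one need not know in
advance that core cosets factor into atoms. That factorization, an exchange
property, and the presentation of the atomic nilCoxeter algebroid then follow
in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Core cosets and atomic expressions}

Fix a Coxeter system $(W,S)$ with length function $\ell$. We say that
$I\subset S$ is \emph{finitary} when it generates a finite subgroup $W_I$, and
then $w_I$ is the longest element of $W_I$. For $s\notin I$ we abbreviate
$I\sqcup\{s\}$ to $Is$. If $I$ and $J$ are finitary, a double coset
$p\in W_I\backslash W/W_J$ is called an \emph{$(I,J)$-coset}, and its longest
element is written $\ma p$. It is a \emph{core coset} if $p=W_Iv=vW_J$ for
$v\in p$.

Reduced expressions of double cosets are due to Williamson \cite{Wthesis}; we
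use the formulation of Elias--Ko \cite[Definition 1.4]{EKo}. The atomic ones
were introduced by Elias--Ko--Libedinsky--Patimo \cite{KELP3}.

\begin{defn}\label{def.atomic}
An \emph{atom} is a triple $[I,K,J]$ where $K=Is$ is finitary and $J=w_KIw_K$.
An \emph{atomic expression} from $I_0$ to $I_m$ is a sequence of finitary sets
\[
E=[I_0,K_1,I_1,\ldots,K_m,I_m],\qquad m\geq 0,
\]
in which every $[I_{i-1},K_i,I_i]$ is an atom. It is a \emph{reduced
expression} of an $(I_0,I_m)$-coset $p$ if
\begin{equation}\label{eq.rex}
\begin{aligned}
\ma p&=w_{K_1}w_{I_1}\inv w_{K_2}\cdots w_{I_{m-1}}\inv w_{K_m},\\
\ell(\ma p)&=\ell(w_{K_1})-\ell(w_{I_1})+\ell(w_{K_2})-\cdots
-\ell(w_{I_{m-1}})+\ell(w_{K_m}).
\end{aligned}
\end{equation}
For $m=0$ the condition is $\ma p=w_{I_0}$.
\end{defn}

An atom is determined by its first two entries. When $I_0=\emptyset$, the atoms
are the simple reflections and we recover ordinary reduced words.

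\subsection{Braid relations and Ko's theorem}

Suppose that $M=Ist$ is finitary, and let $\sigma$ be the automorphism
$y\mapsto w_Myw_M$ of the Coxeter system $(W_M,M)$. A subset of $M$ of size
$|I|$ lies in exactly two subsets of $M$ of size $|I|+1$. So for each $m\geq1$
there is exactly one atomic expression with $m$ atoms such that
\begin{equation}\label{eq.rotation}
I_0=I,\qquad K_1=Is,\qquad K_i\subset M,\qquad K_{i+1}\neq K_i .
\end{equation}
It is reduced for $m=1$, and it is not reduced for $m>\ell(w_M)$.

\begin{defn}\label{def.braid}
Let $B=B(I,s,t)=[I_0,K_1,\ldots,K_m,I_m]$ be the longest reduced atomic
expression satisfying \eqref{eq.rotation}, and let
\[
B^\dagger=[\sigma(I_m),\sigma(K_m),\ldots,\sigma(K_1),\sigma(I_0)].
\]
We call $B\expr B^\dagger$ an \emph{atomic braid relation}. We write $E\sim F$
if $F$ is obtained from $E$ by finitely many steps, each replacing a
consecutive subexpression equal to one side of such a relation by the other
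side.
\end{defn}

These are exactly the relations of \cite[Definition 4.10]{Ko}; see
Remark~\ref{rem.compare}.

\begin{ex}
In type $A_3$, with $S=\{1,2,3\}$, take $I=\{1\}$, $s=2$, $t=3$. Writing $12$
for $\{1,2\}$ and so on, the relation is
\[
[1,12,2,23,3,13,3]\expr[1,13,1,12,2,23,3].
\]
\end{ex}

Our aim is a simple proof of the main theorem of \cite{Ko}.

\begin{thm}[Theorem~\ref{thm.mats}; {\cite[Theorem 1.8]{Ko}}]\label{thm.intro}
If $E$ and $F$ are atomic reduced expressions of a core coset $p$, then
$E\sim F$.
\end{thm}

\subsection{Earlier work}

Ko proves Theorem~\ref{thm.intro} inside the theory of singular expressions.
The proof draws on the switchback relations and the high and low roads of
\cite{EKo}, on Kilmoyer's theorem, and on the factorization of core cosets into
atoms from \cite{KELP3}.

The elements $w_Iw_K$ attached to atoms are older, and appear in work of
Howlett \cite{How} and Deodhar \cite{Deo}. Brink and Howlett \cite{BH} present
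the groupoid they generate by quadratic and rank two relations.
Garnier--Heng--Licata--Yacobi \cite[Theorem 4.21]{GHLY} prove a Matsumoto
theorem for this groupoid, which contains Theorem~\ref{thm.intro}. They first
describe its universal cover by the walls and chambers of a Tits cone
intersection and identify reduced expressions with geodesics, and then adapt the
classical induction. Their theorem also allows non-finitary subsets, which are
not treated in \cite{Ko} or here. Dyer and Gimenez \cite{DG} study the same
groupoid through root systems and weak order. Related results concern ribbons
in Artin monoids \cite{God,DM} and Matsumoto theorems in other settings with
roots \cite{HY,GHS}.

\subsection{Maximal prefixes}

We too use the induction of Matsumoto and Tits (see \cite[Theorem 3.3.1]{BB}):
two expressions that part ways are joined through a braid relation at the place
where they part. For atoms, the work lies in the two inputs to this induction.
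One must know that what remains of the coset after the braid relation is again
a product of atoms, and one must understand the rank two case.

We avoid the first input by proving more. Starting from any $v\in W$, remove
atoms from the left for as long as possible, and call the result a
\emph{maximal prefix} of $v$ (Definition~\ref{def.prefix}). We do not ask that
it exhaust $v$, so its existence is automatic.

\begin{thm}[Theorem~\ref{thm.prefix}]
Let $v\in W$. If $E$ and $F$ are maximal prefixes of $v$ starting at the same
subset, then $E\sim F$.
\end{thm}

For the second input, we need only that $B$ expresses $w_M$ and that
$B^\dagger$ begins with the other atom. Each takes a short argument with
descents and lengths. The whole proof of Theorem~\ref{thm.intro} thus consists
of Lemma~\ref{lem.extend}, Proposition~\ref{prop.braid} and
Theorem~\ref{thm.prefix}. It uses no roots, no chamber geometry, and no earlier
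result on singular expressions or groupoids.

For a core coset, removing atoms in this way is the algorithm of
\cite[Section 2.5]{KELP3}. Comparing all maximal runs of a terminating process
through its local branchings is the idea of Newman's lemma \cite{New} and of
Eriksson's polygon property \cite{Eri}. The symmetry $B\mapsto B^\dagger$ is
taken from \cite[Proposition 4.9]{Ko}.

\subsection*{Organization of the paper}

Section~\ref{s.prelim} lists the facts we use and rewrites \eqref{eq.rex} as a
reduced product. Section~\ref{s.braid} treats the braid relations and
Section~\ref{s.mats} proves the Matsumoto theorem. Section~\ref{s.nonreduced}
derives the other main result of \cite{Ko}, the presentation of the atomic
nilCoxeter algebroid.

\part{Preliminaries}

\section{Descents and atoms}\label{s.prelim}

\subsection{Reduced products}

We write $y=y_1.y_2.\cdots.y_k$, and call the product \emph{reduced}, if
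$y=y_1\cdots y_k$ and $\ell(y)=\sum_i\ell(y_i)$. In that case consecutive
subproducts are reduced, and the left and right descent sets satisfy
$\LD(y_1)\subset\LD(y)$ and $\RD(y_k)\subset\RD(y)$.

We use the following standard facts \cite[Sections 2.3 and 2.4]{BB}, along with
their versions with left and right exchanged.
\begin{enumerate}
\item[(C1)] If $K$ is finitary, then $w_K^2=e$, $w_KKw_K=K$, and
$\ell(yw_K)=\ell(w_K)-\ell(y)$ for $y\in W_K$.
\item[(C2)] If $K$ is finitary, then $yw_K$ is a reduced product if and only if
$\RD(y)\cap K=\emptyset$. In this case $y$ is the shortest element of $yW_K$
and $yw_K$ is the unique longest one.
\item[(C3)] We have $K\subset\LD(y)$ if and only if $K$ is finitary and
$y=w_K.z$ for some $z\in W$.
\end{enumerate}

\subsection{Products of atoms}

The \emph{element} of an atom $[I,K,J]$ is $a=w_Iw_K=w_Kw_J$. By (C1),
\begin{equation}\label{eq.atom}
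w_K=w_I.a=a.w_J,\qquad aJa\inv=I,\qquad e\neq a\in W_K .
\end{equation}
Let $E=[I_0,K_1,\ldots,K_m,I_m]$ be an atomic expression whose atoms have
elements $a_1,\ldots,a_m$. Put $x(E)=a_1\cdots a_m$ and
\begin{equation}\label{eq.slide}
w(E)=a_1\cdots a_k\,w_{I_k}\,a_{k+1}\cdots a_m,\qquad
\lambda(E)=\ell(w_{I_k})+\sum_{i=1}^m\ell(a_i).
\end{equation}
By \eqref{eq.atom}, neither depends on $k\in\{0,\ldots,m\}$, and
\begin{equation}\label{eq.conj}
x(E)\,I_m\,x(E)\inv=w(E)\,I_m\,w(E)\inv=I_0 .
\end{equation}
Taking $k=m$ shows that $w(E)$ and $\lambda(E)$ are the right hand sides of
\eqref{eq.rex}. If $\ell(w(E))=\lambda(E)$, then $W_{I_0}w(E)=w(E)W_{I_m}$ is a
core coset by \eqref{eq.conj}, and its longest element is $w(E)$ by (C2). So
$E$ is a reduced expression of some coset exactly when the product in
\eqref{eq.slide} is reduced, and that coset is then core.

The reversed sequence $E\inv$ is an atomic expression with
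$w(E\inv)=w(E)\inv$ and $\lambda(E\inv)=\lambda(E)$. If $E$ ends at $J$ and $F$
starts at $J$, their concatenation $E\circ F$ satisfies
\begin{equation}\label{eq.concat}
w(E\circ F)=w(E)w_Jw(F)=x(E)w(F),\qquad
\lambda(E\circ F)=\lambda(E)-\ell(w_J)+\lambda(F).
\end{equation}

The next lemma is close to \cite[Lemma 2.10]{KELP3} and \cite[Lemma 6.7]{Ko}.

\begin{lem}\label{lem.extend}
Let $E$ be a reduced atomic expression from $I$ to $J$, and let
$\at=[J,Ju,J']$ be an atom. If $u\notin\RD(w(E))$, then $E\circ\at$ is reduced.
\end{lem}

\begin{proof}
For $x=x(E)$ we have $w(E)=x.w_J=w_I.x$. The first product shows that $\RD(x)$
is disjoint from $J$, and the second that $u\notin\RD(x)$. By (C2), the product
$x.w_{Ju}=a_1.\cdots.a_m.a.w_{J'}$ is reduced, where $a$ is the element of
$\at$.
\end{proof}

\part{Relations between atoms}

\section{The two sides of a braid relation}\label{s.braid}

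In this section $M=Ist$ is finitary, and $\sigma$ and
$B=[I_0,K_1,\ldots,K_m,I_m]$ are as in Definition~\ref{def.braid}.

\begin{prop}\label{prop.braid}
Both $B$ and $B^\dagger$ are reduced atomic expressions from $I$ to
$\sigma(I)$, and $w(B)=w(B^\dagger)=w_M$. The second entry of $B$ is $Is$, and
that of $B^\dagger$ is $It$.
\end{prop}

\begin{proof}
Let $y=a_1.\cdots.a_{m-1}$, so that $w(B)=y.w_{K_m}\in W_M$. If $w(B)\neq w_M$,
then (C3) gives some $u\in M\setminus\RD(w(B))$, and $u\notin K_m$. Appending
the atom with $K_{m+1}=I_mu$ preserves \eqref{eq.rotation}, and it preserves
reducedness by Lemma~\ref{lem.extend}. This contradicts the choice of $B$.
Hence $w(B)=w_M$. In particular $m\geq2$, and \eqref{eq.conj} gives
$\sigma(I_m)=I$.

Since $B^\dagger$ is the image of $B\inv$ under an automorphism of $(W_M,M)$,
it is a reduced atomic expression. It goes from $\sigma(I_m)=I$ to $\sigma(I)$,
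and $w(B^\dagger)=\sigma(w_M\inv)=w_M$.

The second entry $L=\sigma(K_m)$ of $B^\dagger$ is either $Is$ or $It$. We have
$y=w_Mw_{K_m}=w_Lw_M$, so by (C1)
\[
w_M=w_L.y=w_L.a_1.\cdots.a_{m-1}.
\]
If $L=Is=K_1$, then $w_L.a_1$ is an element of $W_L$ longer than $w_L$, which
is impossible. Thus $L=It$.
\end{proof}

By Proposition~\ref{prop.braid} and \eqref{eq.concat}, the relation $\sim$
preserves the first and last entries of an expression, as well as $w(-)$ and
$\lambda(-)$.

\begin{rem}\label{rem.compare}
To compare with \cite{Ko}, put $u_{-1}=s$ and write $K_{i+1}=M\setminus u_i$
for the sets in \eqref{eq.rotation}. Then $u_0=t$ and
$I_i=M\setminus\{u_{i-1},u_i\}$, and the condition of being atomic reads
\[
u_{i+1}=w_{M\setminus u_i}\,u_{i-1}\,w_{M\setminus u_i}.
\]
So $u_\bullet$ is the rotation sequence of the triple $(M,t,\sigma(s))$
\cite[Definition 4.2]{Ko}, and $m=d+1$ for the number $d$ of
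\cite[Definition 4.4]{Ko}. Recording the elements added and removed, we get
\begin{align*}
B&=[I+u_{-1}-u_1+u_0-u_2+\cdots+u_{d-1}-u_{d+1}],\\
B^\dagger&=[I+\sigma(u_{d+1})-\sigma(u_{d-1})+\cdots
+\sigma(u_1)-\sigma(u_{-1})].
\end{align*}
These are the two sides of the relation in \cite[Definition 4.10]{Ko}, and
every triple allowed there has the form $(M,t,\sigma(s))$ with $s\neq t$.
\end{rem}

\section{Maximal prefixes and the Matsumoto theorem}\label{s.mats}

\begin{defn}\label{def.prefix}
An atomic expression $E$ is a \emph{prefix} of $v\in W$ if $E$ is reduced and
$v=w(E).z$ for some $z\in W$. Equivalently,
\begin{equation}\label{eq.prefix}
\ell(w(E)\inv v)=\ell(v)-\lambda(E).
\end{equation}
It is \emph{maximal} if there is no atom $\at$ such that $E\circ\at$ is a
prefix of $v$.
\end{defn}

\begin{ex}
In type $A_2$, the only prefix of $v=s_1s_2$ starting at $\{s_1\}$ is
$E=[\{s_1\}]$. It is maximal although $w(E)=s_1\neq v$.
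\end{ex}

A prefix of $v$ has at most $\ell(v)$ atoms, so it extends to a maximal one.
Initial segments of a prefix are prefixes, by \eqref{eq.slide}. By
\eqref{eq.prefix}, the relation $\sim$ takes prefixes to prefixes, and hence
maximal prefixes to maximal prefixes.

Finally, let $P$ be a prefix of $v$ ending at $J$, and put $v'=x(P)\inv v$.
Then $\ell(v')=\ell(v)-\lambda(P)+\ell(w_J)$. So for $G$ starting at $J$,
\eqref{eq.concat} and \eqref{eq.prefix} give
\begin{equation}\label{eq.tail}
P\circ G\text{ is a prefix of }v\iff G\text{ is a prefix of }v'.
\end{equation}
If $G$ is an atom $[J,K,J']$, then $w(G)=w_K$, and by (C3) these conditions say
that $K\subset\LD(v')$.

\begin{thm}\label{thm.prefix}
Let $v\in W$. If $E$ and $F$ are maximal prefixes of $v$ starting at the same
subset, then $E\sim F$.
\end{thm}

\begin{proof}
If not, choose a counterexample $E,F$ whose longest common initial segment $P$
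has as many atoms as possible. Let $J$ be the last entry of $P$ and put
$v'=x(P)\inv v$. Since $E$ and $F$ are distinct and maximal, neither equals
$P$. Thus
\[
E=P\circ[J,Js,\ldots],\qquad F=P\circ[J,Jt,\ldots],\qquad s\neq t .
\]
By \eqref{eq.tail}, the set $M=Jst$ lies in $\LD(v')$. By (C3), it is finitary
and $v'=w_M.z$ for some $z$. Proposition~\ref{prop.braid} now shows that
$B=B(J,s,t)$ is a prefix of $v'$, so $P\circ B$ is a prefix of $v$. Extend it
to a maximal prefix $P\circ B\circ G$. Then $P\circ B^\dagger\circ G$ is a
maximal prefix as well.

By Proposition~\ref{prop.braid}, the first of these agrees with $E$ for at
least one atom beyond $P$, and the second agrees with $F$ for at least one atom
beyond $P$. The choice of $E,F$ therefore gives
\[
E\sim P\circ B\circ G\sim P\circ B^\dagger\circ G\sim F,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm.mats}
If $E$ and $F$ are atomic reduced expressions of a core $(I,J)$-coset $p$, then
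$E\sim F$. In particular, $E$ and $F$ have the same number of atoms.
\end{thm}

\begin{proof}
Both are prefixes of $\ma p$ starting at $I$. They are maximal because
$\lambda(E)=\lambda(F)=\ell(\ma p)$ and appending an atom increases $\lambda$.
So Theorem~\ref{thm.prefix} applies. The last claim holds because $B$ and
$B^\dagger$ have the same number of atoms.
\end{proof}

\section{A presentation by atoms}\label{s.nonreduced}

\subsection{Factorization and exchange}

We first recover \cite[Corollary 2.17]{KELP3}, which was not needed above.

\begin{prop}\label{prop.exist}
Every core $(I,J)$-coset $p$ has an atomic reduced expression. In fact, every
maximal prefix of $\ma p$ starting at $I$ is one.
\end{prop}

\begin{proof}
Since $I\subset\LD(\ma p)$, the expression $[I]$ is a prefix of $\ma p$. Let
$E$ be any maximal prefix extending it, with last entry $L$, and write
$\ma p=x(E).w_L.z$. From $W_I\ma p=\ma pW_J$ and \eqref{eq.conj} we get
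$W_Lz=zW_J$. By (C2), this set has shortest element $z$ and longest element
$w_L.z=z.w_J$.

Suppose that $z$ has a left descent $u$. The product $w_L.z$ shows that
$u\notin L$, and together with $z.w_J$ it shows that $Lu\subset\LD(w_Lz)$. Then
$Lu$ is finitary by (C3), and $E$ is not maximal by \eqref{eq.tail}. Hence
$z=e$, so that $L=J$ and $w(E)=\ma p$.
\end{proof}

\begin{prop}\label{prop.exchange}
Let $F$ be a reduced atomic expression and $\at$ an atom such that $\at\circ F$
is defined and not reduced. Then $F\sim\at\inv\circ G$ for some $G$.
\end{prop}

\begin{proof}
Write $\at\inv=[I,Is,J]$, so that $F$ starts at $I$ and $I\subset\LD(w(F))$.
Since $F\inv\circ\at\inv$ is not reduced, Lemma~\ref{lem.extend} gives
$s\in\LD(w(F))$. Thus $\at\inv$ is a prefix of $w(F)$. Extend it to a maximal
prefix $\at\inv\circ G$, and compare this with the maximal prefix $F$ by
Theorem~\ref{thm.prefix}.
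\end{proof}

\subsection{The nilCoxeter algebroid}

Let $\Dem$ be the nilCoxeter algebroid of \cite{KELP1}. It is a
$\mathbb Z$-linear category whose objects are the finitary subsets of $S$. Each
singular expression $E$, and in particular each atomic one, gives a morphism
$\partial_E$, and concatenation corresponds to composition. As in \cite{Ko}, we
take two properties of $\Dem$ from \cite[Section 3]{KELP1} (see also
\cite[Section 2.3]{Ko}).
\begin{enumerate}
\item[(D1)] If $E$ is a reduced expression of a coset $p$, then
$\partial_p:=\partial_E$ depends only on $p$. The $\partial_p$ form
$\mathbb Z$-bases of the morphism spaces.
\item[(D2)] We have $\partial_E=0$ if $E$ has three consecutive entries
$K,\,K\setminus t,\,K$.
\end{enumerate}
Write $\Dem^{\core}$ for the span of the $\partial_p$ with $p$ core.

\begin{thm}[{\cite[Theorem 6.13]{Ko}}]
The span $\Dem^{\core}$ is a subcategory of $\Dem$. As a $\mathbb Z$-linear
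category, it has a presentation with generators $\partial_\at$, for all atoms
$\at$, and relations
\[
\partial_B=\partial_{B^\dagger},\qquad \partial_\at\circ\partial_{\at\inv}=0,
\]
for all atomic braid relations $B\expr B^\dagger$ and all atoms $\at$.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the category with this presentation. The relations hold in
$\Dem$ by Proposition~\ref{prop.braid}, (D1) and (D2). So there is a functor
$\mathcal A\to\Dem$ which is the identity on objects.

If an atomic expression is not reduced, its shortest non-reduced final segment
has the form $\at\circ F$ with $F$ reduced. By Proposition~\ref{prop.exchange}
we have $\at\circ F\sim\at\circ\at\inv\circ G$, so the expression vanishes in
$\mathcal A$. Thus $\mathcal A$ is spanned by the reduced atomic expressions.
By Theorem~\ref{thm.mats} and Proposition~\ref{prop.exist}, these give one
spanning element for each core coset $p$. The functor sends that element to
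$\partial_p$, so by (D1) it is faithful with image $\Dem^{\core}$.
\end{proof}

\end{document}
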